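\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{restate}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Rk}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Exchange matrices of bounded mutation type]{Exchange matrices of bounded mutation type\\ via flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

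\begin{abstract}
We classify the real totally sign-skew-symmetric matrices whose mutation class is bounded. Every such matrix is skew-symmetrizable. A connected skew-symmetrizable matrix of order at least three has a bounded class if and only if either it has rank two and a certain quasi-Cartan companion is positive semidefinite, or it has higher rank and its class is finite. This extends the classification of mutation-finite matrices by Felikson, Shapiro and Tumarkin, and the boundedness criterion of Casals and Ke for quivers with three vertices. In particular, every cluster algebra of finite mutation type is skew-symmetrizable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{intro}

This paper is concerned with exchange matrices whose entries remain bounded under all sequences of mutations.

Fomin and Zelevinsky~\cite{FZ1} attach a cluster algebra to every integer matrix that is \emph{totally sign-skew-symmetric}: in each matrix of its mutation class, the entries $b_{ij}$ and $b_{ji}$ either both vanish or have opposite signs. Skew-symmetrizable matrices have this property, and so do many others~\cite{HL}. The mutation rule makes sense for real entries as well. We call a real matrix \emph{mutation-bounded} if its mutation class is a bounded set. For integer matrices this means that the class is finite. For real matrices it is a weaker condition.

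Felikson, Shapiro and Tumarkin classified the mutation-finite integer matrices, first in the skew-symmetric case~\cite{FST1} and then in the skew-symmetrizable case~\cite[Theorem~5.13]{FST2}. Felikson and Tumarkin extended the classification to quivers with real weights~\cite{FT2}. They also extended it to matrices with frozen rows~\cite{FT3}, a direction we do not pursue. Casals and Ke~\cite{CK} began the study of bounded classes and settled the case of skew-symmetric $3\times 3$ matrices. Here we give the answer for matrices of any size, without assuming skew-symmetrizability.

We use two tools. The first is the presentation of a skew-symmetric matrix $B$ of rank two by vectors in the plane, $b_{ij}=\det(v_i,v_j)$. Number the vectors counterclockwise, and let $A(B)$ be the symmetric matrix with $a_{ii}=2$ and $a_{ij}=-b_{ij}$ for $i<j$. We call $A(B)$ the \emph{circular companion} of $B$. The second tool is a \emph{flow} which interpolates between the alternating mutations at the two ends of an edge. When the weight of the edge tends to zero, the flow has two different limits, one for each orientation of the edge. Comparing the two limits forces all $4\times4$ Pfaffians to vanish in an infinite bounded class.

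Our main result is the following. The \emph{order} of a matrix is its size, and \emph{rank} always has its meaning from linear algebra. For a skew-symmetrizable matrix $B$, we write $S(B)$ for the skew-symmetric matrix with entries $\sgn(b_{ij})\sqrt{-b_{ij}b_{ji}}$.

\begin{restate}{Theorem~\ref{main}}
Let $B$ be a connected real totally sign-skew-symmetric matrix of order $n\ge 3$. Then $B$ is mutation-bounded if and only if it is skew-symmetrizable and one of the following holds:

$(1)$ $\rk B=2$, and the circular companion of $S(B)$ is positive semidefinite;

$(2)$ $\rk B\ge 4$, and $B$ is mutation-finite.
\end{restate}

\noindent
{\em Remark.} The matrices in (2) are known by~\cite{FST1,FST2,FST3,FT2}. Their quivers come from triangulated surfaces and orbifolds, from finitely many exceptional classes, or from three series of order four. Our proof does not use this list, and it needs no computer. The matrices in (1) include a family of dimension $2n-3$ for every $n\ge 3$, and all but countably many of the skew-symmetric ones are mutation-infinite. For $n=3$, condition (1) is the criterion of~\cite{CK}.

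\smallskip
Matrices of order at most two are mutation-finite, and mutations act on connected components separately. So the theorem describes all mutation-bounded matrices.

For integer matrices we find that skew-symmetrizability, which is a hypothesis in~\cite{FST2}, holds automatically. The corresponding fact for finite type is due to Fomin and Zelevinsky~\cite[Proposition~7.2]{FZ2}.

\begin{restate}{Corollary~\ref{integer}}
Every mutation-finite totally sign-skew-symmetric integer matrix is skew-symmetrizable. Hence the lists of~\cite{FST1,FST2} cover all cluster algebras of finite mutation type in the generality of~\cite{FZ1}.
\end{restate}

By~\cite[Theorem~8.5]{FST2}, mutation-finiteness of a large integer matrix can be read off from its principal $10\times10$ submatrices. For boundedness of real matrices, no test of fixed size works in rank two (Example~\ref{minstar}). We show that rank two is the only obstacle.

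\begin{restate}{Theorem~\ref{crit}}
A connected real skew-symmetrizable matrix of order at least $10$ and rank at least $4$ is mutation-bounded if and only if all its principal $10\times 10$ submatrices are mutation-bounded.
\end{restate}

Here is the layout of the paper. Section~\ref{basic} contains the definitions. In Section~\ref{edge} we describe the dynamics of mutations along one edge. In Section~\ref{sss} we show that mutation-bounded matrices are skew-symmetrizable. Section~\ref{two} deals with matrices of rank two. The flows are constructed in Section~\ref{flows}, and they are used in Section~\ref{class} to prove Theorem~\ref{main}. Section~\ref{minimal} is devoted to Theorem~\ref{crit}.

\section{Exchange matrices and mutations}
\label{basic}

All matrices are real. We write $[x]_+=\max(x,0)$.

A square matrix $B=(b_{ij})$ is \emph{sign-skew-symmetric} if for all $i,j$ either $b_{ij}=b_{ji}=0$ or $b_{ij}b_{ji}<0$. We call the indices \emph{vertices}, and say that $i$ and $j$ are \emph{joined} by an edge if $b_{ij}\ne0$. The edge is oriented from $i$ to $j$ if $b_{ij}>0$. The matrix is \emph{connected} if this graph is connected. The principal submatrix on a set $I$ of vertices is denoted by $B_I$.

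\begin{definition}
The \emph{mutation} $\mu_k(B)=(b'_{ij})$ is given by
\begin{equation}
\label{mut}
b'_{ij}=\begin{cases}
-b_{ij}&\text{if } k\in\{i,j\},\\
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+&\text{otherwise.}
\end{cases}
\end{equation}
The \emph{mutation class} of $B$ consists of all matrices obtained from $B$ by mutations and relabelings of vertices. A matrix is \emph{totally sign-skew-symmetric} if all matrices of its class are sign-skew-symmetric. It is \emph{mutation-finite} (\emph{mutation-bounded}) if its class is finite (bounded).
\end{definition}

The following facts are immediate from~\eqref{mut}. The map $\mu_k$ is a continuous involution and preserves connectedness. It commutes with $B\mapsto -B$, with transposition, with conjugation by positive diagonal matrices, and with $B\mapsto B_I$ for $k\in I$. In particular, principal submatrices of a mutation-bounded matrix are mutation-bounded.

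For $i,j\ne k$, formula~\eqref{mut} can be rewritten as
\begin{equation}
\label{rowcol}
b'_{ij}=b_{ij}+[-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+ .
\end{equation}
Thus $\mu_k$ adds multiples of row $k$ and column $k$ to the other rows and columns, and then changes the signs of row $k$ and column $k$. So mutations preserve rank and determinant (cf.~\cite[Lemma~3.2]{BFZ}). If $B$ is skew-symmetric, this operation is a congruence of determinant $-1$. In order four it therefore changes the sign of the Pfaffian
$$\Pf B=b_{12}b_{34}-b_{13}b_{24}+b_{14}b_{23}.$$

A matrix $B$ is \emph{skew-symmetrizable} if $BD$ is skew-symmetric for some diagonal matrix $D$ with positive diagonal entries $d_i$. Its \emph{symmetrization} is the skew-symmetric matrix $S(B)=D^{-1/2}BD^{1/2}$. Since conjugation commutes with mutations, $B$ is mutation-finite or mutation-bounded exactly when $S(B)$ is. The absolute values of the nonzero entries of a skew-symmetric matrix are called the \emph{weights} of its edges. The weights of the diagrams in~\cite{FZ2,FST2} are the squares of ours.

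\section{Mutations along one edge}
\label{edge}

Let $B$ be totally sign-skew-symmetric, with $b_{12}=-b_{21}=w>0$. Denote by $\rho$ the mutation $\mu_1$ followed by the exchange of the labels $1$ and $2$. This invertible operation preserves $b_{12}$ and $b_{21}$. For $k\ge3$ put
$$u_k=(b_{k1},b_{k2}),\qquad \bar u_k=(-b_{1k},-b_{2k}).$$
By~\eqref{mut}, $\rho$ acts on each of these vectors by the map
$$\rho_w(x,y)=(y+w[x]_+,\,-x).$$

The convexity argument in the next proof is used for periodic sequences of $c$-vectors by Akagi and Yurikusa~\cite[Section~3]{AY}.

\begin{lemma}
\label{large}
Let $w\ge2$, and suppose that the orbit $\{\rho_w^m(u)\mid m\in\Z\}$ is bounded. Then $u=(c,-c)$ with $c\ge 0$. If $w>2$, then $u=0$.
\end{lemma}

\begin{proof}
We have $\rho_w^m(u)=(x_m,-x_{m-1})$, where $x_{m+1}+x_{m-1}=w[x_m]_+\ge 2x_m$. A bounded convex sequence indexed by $\Z$ is constant. Its value $c$ satisfies $2c=w[c]_+$, and both statements follow.
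\end{proof}

\begin{definition}
Let $\K_n$ be the set of skew-symmetric matrices $B$ of order $n$ such that all entries of all matrices in the mutation class of $B$ lie in $[-2,2]$.
\end{definition}

Mutations are continuous, so $\K_n$ is compact. It is invariant under mutations, relabelings and $B\mapsto -B$. If $B\in\K_n$, then $B_I\in\K_{|I|}$.

\begin{cor}
\label{K}
A connected skew-symmetric matrix of order $n\ge3$ is mutation-bounded if and only if it belongs to $\K_n$.
\end{cor}

\begin{proof}
Suppose that some matrix in the class has $b_{12}>2$. It is connected, so $u_k\ne0$ for some $k\ge 3$. The orbit of $u_k$ is unbounded by Lemma~\ref{large}. The converse is clear.
\end{proof}

Now let $w=2\cos\theta$ with $0<\theta<\pi/2$. Put
\begin{equation}
\label{gamma}
\gamma(t)=\frac1{\sin\theta}\bigl(\sin t,\ \sin(\theta-|t|)\bigr),\qquad -\theta\le t\le\pi+\theta .
\end{equation}
Both endpoints equal $(-1,0)$, so $\gamma$ extends to a continuous curve of period $\pi+2\theta$. It is a level curve of the piecewise quadratic invariant found by Machacek and Ovenhouse~\cite{MO}. Let
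$$J(x,y)=(y,-x),\qquad H(x,y)=(x,-y),$$
and let $\chi$ be the indicator function of the open quadrant $x<0<y$.

\begin{lemma}
\label{rotation}
$(a)$ Every nonzero vector has the form $r\gamma(t)$, with unique $r>0$ and unique $t$ modulo $\pi+2\theta$. Each coordinate of $\gamma$ changes sign whenever it vanishes.

$(b)$ $\rho_w(r\gamma(t))=r\gamma(t+\theta)$ for all $r\ge0$ and all $t$.

$(c)$ Away from the coordinate axes, $u=r\gamma(t)$ satisfies
\begin{equation}
\label{ode}
\sin\theta\cdot\dot u=Ju+(1-2\chi(u))\cos\theta\cdot Hu .
\end{equation}
\end{lemma}

\begin{proof}
At $t=-\theta,0,\theta,\pi,\pi+\theta$ the curve passes through $(-1,0)$, $(0,1)$, $(1,0)$, $(0,-1)$, $(-1,0)$. Between consecutive values it stays in the corresponding open quadrant, and there $\det(\gamma,\dot\gamma)=-1/\sin\theta$. This gives (a).

For (b) we may take $r=1$. If $0\le t\le\pi$, then the first coordinate is nonnegative, and we use $\sin(\theta-t)+2\cos\theta\sin t=\sin(\theta+t)$. If $-\theta\le t\le0$, the first coordinate is nonpositive. In these two cases both sides of (b) equal $(\sin(\theta+t),-\sin t)/\sin\theta$. If $\pi\le t\le\pi+\theta$, then $\gamma(t+\theta)=\gamma(t-\pi-\theta)$, and both sides equal $(\sin(\theta-t),-\sin t)/\sin\theta$.

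For (c), write $\gamma=(x,y)$. For $0<t<\pi+\theta$ we have $\cos t=y+x\cos\theta$, and for $-\theta<t<0$ we have $\cos t=y-x\cos\theta$. Differentiating~\eqref{gamma} and substituting these expressions gives~\eqref{ode}.
\end{proof}

\begin{definition}
A real number $b$ is \emph{generic} if $|b|=2\cos\theta$, where $0<\theta<\pi/2$ and $\theta/\pi$ is irrational.
\end{definition}

Only countably many numbers in $[-2,2]$ are not generic. Lemma~\ref{rotation}(b) has the following consequence.

\begin{cor}
\label{orbit}
Let $0<w<2$. For every closed interval of length $\theta$, the $\rho_w$-orbit of $r\gamma(t)$ contains a point $r\gamma(s)$ with $s$ in that interval. In particular, every orbit contains a point $(x,y)$ with $x\le0\le y$. If $w$ is generic, the orbit is dense in the curve $r\gamma$.
\end{cor}

\section{Sign-skew-symmetric matrices}
\label{sss}

In this section we reduce the classification to skew-symmetric matrices. We begin with order three.

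\begin{lemma}
\label{det0}
A mutation-bounded totally sign-skew-symmetric matrix of order $3$ has determinant zero.
\end{lemma}

\begin{proof}
The determinant $b_{12}b_{23}b_{31}+b_{13}b_{21}b_{32}$ is constant on the mutation class. Suppose that its absolute value $\delta$ is positive. We show that from any matrix $B$ of the class we can pass to one in which $-b_{12}b_{21}$ is larger by at least $\delta$. This contradicts boundedness.

Since $\delta>0$, we have $b_{12}\ne0$, and we may assume $b_{12}>0$. Conjugation by a positive diagonal matrix preserves the hypotheses, the determinant and the products $b_{ij}b_{ji}$, and it commutes with mutations. So we may also assume $b_{12}=-b_{21}=w$. Then
$$\det B=w(\alpha-\beta),\qquad\text{where}\quad \alpha=b_{23}b_{31},\quad \beta=b_{13}b_{32}.$$

If $w\ge2$, Lemma~\ref{large} gives $u_3=(c,-c)$ and $\bar u_3=(\bar c,-\bar c)$. Then $\alpha=\beta=c\bar c$, which is impossible. Hence $w<2$. By Corollary~\ref{orbit}, after applying a power of $\rho$ we have $b_{31}\le0\le b_{32}$. Sign-skew-symmetry gives $b_{23}\le 0\le b_{13}$, so $\alpha,\beta\ge0$. Now $\mu_3$ replaces $b_{12}$ by $w+\beta$ and $b_{21}$ by $-w-\alpha$, and
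$$(w+\alpha)(w+\beta)\ge w^2+w|\alpha-\beta|=w^2+\delta. \qedhere$$
\end{proof}

The passage to arbitrary order is the usual shortening of cycles; compare~\cite[Section~7]{FZ2}.

\begin{theorem}
\label{symm}
Every mutation-bounded totally sign-skew-symmetric matrix is skew-symmetrizable.
\end{theorem}

\begin{proof}
We need positive numbers $d_i$ with $d_i/d_j=|b_{ij}/b_{ji}|$ for all edges. They exist if and only if the number
$$\kappa=\prod_{s=1}^m\left|\frac{b_{i_si_{s+1}}}{b_{i_{s+1}i_s}}\right|,\qquad i_{m+1}=i_1,$$
equals $1$ for every cycle $i_1,\dots,i_m$ of the underlying unoriented graph. We prove $\kappa=1$ by induction on $m$, for all mutation-bounded totally sign-skew-symmetric matrices at once. The case $m=3$ follows from Lemma~\ref{det0}.

Let $m\ge4$. A chord splits the cycle into two shorter cycles, and $\kappa$ is the product of their values. So assume that the cycle is chordless. Pass to the principal submatrix that it spans, and label its vertices $1,\dots,m$ in order.

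If every vertex is a sink or a source, mutate at one of them. This only reverses two edges, and it does not change $\kappa$. Thus we may assume that some vertex, say $2$, is neither a sink nor a source. Then $\mu_2$ produces entries with $|b'_{13}|=|b_{12}b_{23}|$ and $|b'_{31}|=|b_{32}b_{21}|$, and it changes no other entry between the vertices $1,3,\dots,m$. These vertices now form a cycle of length $m-1$ with the same $\kappa$.
\end{proof}

From now on all exchange matrices are skew-symmetric, unless stated otherwise.

\section{Companions of matrices of rank two}
\label{two}

Let $\Rk_n$ be the closed set of skew-symmetric matrices of order $n$ and rank at most $2$. Every $B\in\Rk_n$ can be written as $b_{ij}=\det(v_i,v_j)$ with $v_i\in\R^2$. For instance, if $b_{12}\neq0$ one can take
\begin{equation}
\label{vectors}
v_i=(b_{i2}/b_{12},\ b_{1i}).
\end{equation}
For $B\ne0$ the vectors are unique up to the action of $SL_2(\R)$. By~\eqref{rowcol}, the matrix $\mu_k(B)$ is represented by
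\begin{equation}
\label{vmut}
v'_k=-v_k,\qquad v'_i=v_i+[b_{ki}]_+v_k\quad(i\ne k).
\end{equation}
For integer matrices this is the setting of Mandel's classification of rank two cluster varieties~\cite{M}.

\begin{definition}
Write $v_i=r_i(\cos\varphi_i,\sin\varphi_i)$ with $r_i\ge0$ and $|\varphi_i-\varphi_j|\le2\pi$ for all $i,j$. A linear ordering of the vertices is \emph{circular} if the numbers $\varphi_i$ are nondecreasing along it. The \emph{circular companion} $A(B)=(a_{ij})$ is the symmetric matrix with $a_{ii}=2$ and $a_{ij}=-b_{ij}$ whenever $i$ precedes $j$. Equivalently,
\begin{equation}
\label{aij}
a_{ij}=-r_ir_j\sin|\varphi_i-\varphi_j|\qquad(i\ne j).
\end{equation}
\end{definition}

This is a quasi-Cartan companion in the sense of Barot, Geiss and Zelevinsky~\cite{BGZ}. The change of basis in part (b) below is the partial reflection familiar from~\cite{BGZ,S,FT1}. Cyclic orderings of general quivers are studied by Fomin and Neville~\cite{FN}. What is special in rank two is that the plane supplies a suitable ordering after every mutation.

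\begin{lemma}
\label{companion}
$(a)$ The matrix $A(B)$ is determined by $B$ up to simultaneous sign changes of rows and columns. Moreover, $A(B)_I$ is a circular companion of $B_I$.

$(b)$ $A(\mu_k(B))=E^TA(B)E$ for some matrix $E$ with $\det E=\pm1$.

$(c)$ The function $\det A(B)$ is continuous on $\Rk_n$.
\end{lemma}

\begin{proof}
(a) If $B=0$, then $A(B)$ is twice the identity. Let $B\ne0$. An element of $SL_2(\R)$ acts on arguments by an increasing map that commutes with the shift by $2\pi$, so it preserves circular orderings. It remains to compare two choices of arguments for the same vectors. Zero vectors play no role. For the others we have $\varphi'_i=\varphi_i+2\pi m_i$ with $m_i\in\Z$.

Put $d=\varphi_i-\varphi_j$ and $d'=\varphi'_i-\varphi'_j$. If $\sin d=0$, then $a_{ij}=a'_{ij}=0$. Otherwise $|d|,|d'|<2\pi$. In that case either $m_i=m_j$, or $|m_i-m_j|=1$ and the numbers $d,d'$ have opposite signs. In all cases~\eqref{aij} gives $a'_{ij}=(-1)^{m_i+m_j}a_{ij}$. The second statement is clear.

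(b) We may assume $v_k\ne 0$. After rotating and relabeling, we have $k=1$ and $0=\varphi_1\le\dots\le\varphi_n<2\pi$, where zero vectors are given the argument $0$. Let $s$ be the last index with $\varphi_s\le\pi$. By~\eqref{vmut}, the vectors $v_{s+1},\dots,v_n$ do not change, and $v_2,\dots,v_s$ undergo the shear $v\mapsto v+\det(v_1,v)v_1$. This shear preserves the closed upper half-plane and the order of the rays in it. Hence
$$2,\ \dots,\ s,\ 1,\ s+1,\ \dots,\ n$$
is a circular ordering for $B'=\mu_1(B)$.

Let $(\cdot,\cdot)$ be the bilinear form with Gram matrix $A(B)$ in a basis $e_1,\dots,e_n$. For $i\le s$ let $e'_i=e_i-a_{1i}e_1$ be the reflection of $e_i$ in $e_1$, so that $e'_1=-e_1$. For $j>s$ let $e'_j=e_j$. Inner products within each of these two groups are unchanged. So are the entries $b_{ij}$ within each group, except that $b'_{i1}=b_{1i}$. Further, for $2\le i\le s<j$,
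\begin{align*}
(e'_i,e'_1)&=-b_{1i}=-b'_{i1},\\
(e'_1,e'_j)&=b_{1j}=-b'_{1j},\\
(e'_i,e'_j)&=-b_{ij}-b_{1i}b_{1j}=-b'_{ij}.
\end{align*}
So the Gram matrix of the new basis is $A(B')$. The change of basis has determinant $-1$.

(c) Let $B^{(m)}\to B$ in $\Rk_n$. If $B=0$, the companions tend to twice the identity. Otherwise we may assume $b_{12}\ne0$ and use the vectors~\eqref{vectors}, which converge. Choose their arguments in $[0,2\pi]$. Every subsequence has a further subsequence along which the arguments converge. By~\eqref{aij}, along it the companions converge to a circular companion of $B$.
\end{proof}

\begin{theorem}
\label{psd}
A matrix $B\in\Rk_n$ belongs to $\K_n$ if and only if $A(B)$ is positive semidefinite.
\end{theorem}

\begin{proof}
If $A(B)$ is positive semidefinite, then by Lemma~\ref{companion}(b) so is the companion of every matrix in the class. Its principal $2\times2$ minors are $4-b_{ij}^2$, so $B\in\K_n$.

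We prove the converse by induction on $n$. It is clear for $n\le2$. Let $n\ge3$, and suppose that $B\in\K_n\cap\Rk_n$ is a counterexample. All proper principal minors of $A(B)$ are nonnegative by induction, so $\det A(B)<0$.

Let $Y$ be the closure of the mutation class of $B$. It is a compact subset of $\K_n\cap\Rk_n$, invariant under mutations and relabelings. By Lemma~\ref{companion}, $\det A$ is a negative constant on $Y$. No matrix in $Y$ has a zero row, since $\det A$ would then be twice a proper principal minor, and such minors are nonnegative by induction.

Let $w>0$ be the largest entry occurring in $Y$. Replace $B$ by a matrix of $Y$ with $b_{12}=w$.

\smallskip
\noindent{\bf Case 1:} $w=2$. By Lemma~\ref{large}, $u_k=(c_k,-c_k)$ with $c_k\ge0$ for every $k\ge3$. This means that $v_k=-c_k(v_1+v_2)/2$, so $1,2,\dots,n$ is a circular ordering. Then $a_{12}=-2$, $a_{1k}=c_k$ and $a_{2k}=-c_k$. The first two rows of $A(B)$ add up to zero, which contradicts $\det A<0$.

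\smallskip
In the remaining cases $w=2\cos\theta<2$. By Corollary~\ref{orbit} we may assume $b_{31}\le0\le b_{32}$. Then $\mu_3$ replaces $b_{12}$ by $w+b_{13}b_{32}$. By maximality of $w$, we get $b_{13}b_{32}=0$.

\smallskip
\noindent{\bf Case 2:} $w<2$ and $n=3$. Here $u_3=r\gamma(0)$ or $u_3=r\gamma(-\theta)$, and $\det A=8-2w^2-2r^2$. Hence $r>2\sin\theta$. By Corollary~\ref{orbit}, the orbit of $u_3$ contains a point $r\gamma(t)$ with $|t-\pi/2|\le\theta/2$. Its first coordinate is at least
$$\frac{r\cos(\theta/2)}{\sin\theta}>2\cos(\theta/2)>w,$$
which contradicts maximality.

\smallskip
\noindent{\bf Case 3:} $w<2$ and $n\ge4$. We have found two vertices $i\ne j$ with $b_{ij}=0$, so the nonzero vectors $v_i$ and $v_j$ are parallel. Applying $\mu_i$ if necessary, we may assume
$$v_i=cv,\qquad v_j=sv,\qquad c,s>0,\quad c^2+s^2=1 .$$
Let $\bar B\in\Rk_{n-1}$ be the matrix obtained by replacing the pair $v_i,v_j$ with the single vector $v$. Choose $\varphi_i=\varphi_j$. By~\eqref{aij}, a rotation in the coordinates $i,j$ transforms $A(B)$ into the direct sum of $A(\bar B)$ and the $1\times1$ matrix $(2)$. Hence $\det A(\bar B)<0$.

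By~\eqref{vmut}, a mutation of $B$ at $k\neq i,j$ preserves the relations $v_i=cv$, $v_j=sv$, and it induces the mutation of $\bar B$ at $k$. The composition $\mu_j\mu_i$ changes $v$ to $-v$, and it adds $(c^2+s^2)[\det(v,v_k)]_+v$ to every other vector $v_k$. So it induces the mutation of $\bar B$ at the new vertex. It follows that all entries in the class of $\bar B$ are at most $2/\max(c,s)$.

The vectors of $\bar B$ are nonzero and not all parallel, so $\bar B$ is connected. Its order is at least $3$, so $\bar B\in\K_{n-1}$ by Corollary~\ref{K}. By induction $\det A(\bar B)\ge0$, a contradiction.
\end{proof}

\begin{example}
Every skew-symmetric matrix of order $3$ lies in $\Rk_3$. If its weights are $p,q,r$, then $\det A=8-2C$. Here $C=p^2+q^2+r^2\mp pqr$ is the Markov constant of~\cite{BBH}, with the minus sign for an oriented cycle. So a connected matrix of order $3$ is mutation-bounded if and only if $p,q,r\le2$ and $C\le4$. This is~\cite[Theorem~1.1]{CK}.
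\end{example}

\begin{example}
\label{star}
Take $v_1=(1,0)$ and $v_i=(0,c_i)$ with $c_i>0$ for $2\le i\le n$, where $n\ge3$. The graph is a star with weights $c_i$. The quadratic form of $A$ is
$$2\sum_{i\ge2}\Bigl(x_i-\frac{c_i}{2}x_1\Bigr)^2+\frac12\Bigl(4-\sum_{i\ge2}c_i^2\Bigr)x_1^2 .$$
So the star is mutation-bounded if and only if $\sum c_i^2\le4$.
\end{example}

\section{Flows of matrices of order four}
\label{flows}

The aim of this section is Proposition~\ref{pf}. Let $B$ be skew-symmetric of order $4$, and write $u_k=(b_{k1},b_{k2})=(x_k,y_k)$ for $k=3,4$. Then
\begin{equation}
\label{pfu}
\Pf B=b_{12}b_{34}-\det(u_3,u_4).
\end{equation}

\begin{definition}
Let $0<b_{12}=2\cos\theta<2$, and write $u_k=r_k\gamma(t_k)$ with $r_k\ge0$. The \emph{flow along the edge} $\{1,2\}$ takes $B$ to the matrix $\Phi_t(B)$ that has the same entry $b_{12}$, the same Pfaffian, and the vectors $r_k\gamma(t_k+t)$ in place of $u_k$. Its entry $b_{34}$ is determined by~\eqref{pfu}. If $-2<b_{12}<0$, we put $\Phi_t(B)=-\Phi_t(-B)$. Flows along the other edges are defined by relabeling.
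\end{definition}

\begin{lemma}
\label{flowK}
If $B\in\K_4$ and $b_{12}$ is generic, then $\Phi_t(B)\in\K_4$ for all $t\in\R$.
\end{lemma}

\begin{proof}
We may assume $b_{12}>0$. Both $\mu_1$ and the exchange of two labels change the sign of the Pfaffian, so $\rho$ preserves it. By Lemma~\ref{rotation}(b), $\Phi_{m\theta}(B)=\rho^m(B)\in\K_4$ for $m\in\Z$. The map $t\mapsto\Phi_t(B)$ is continuous and has period $\pi+2\theta$, and $\theta\Z$ is dense modulo this period. It remains to recall that $\K_4$ is closed.
\end{proof}

We now compute how $b_{34}$ changes along the flow. Put
$$h(u_3,u_4)=\det(Hu_3,u_4)=x_3y_4+x_4y_3 .$$
The maps $J$ and $H$ have trace zero, so $\det(Ju_3,u_4)=-\det(u_3,Ju_4)$, and likewise for $H$. For $b_{12}>0$, equation~\eqref{ode} therefore gives
$$\frac{d}{dt}\det(u_3,u_4)=2\cot\theta\,\bigl(\chi(u_4)-\chi(u_3)\bigr)\,h(u_3,u_4).$$
By~\eqref{pfu}, we obtain $\dot b_{34}$ on dividing by $b_{12}=2\cos\theta$. Let $\eps=\sgn b_{12}$ and $|b_{12}|=2\cos\theta$. For either sign the result is
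\begin{equation}
\label{b34}
\dot b_{34}=\frac{\eps}{\sin\theta}\,\bigl(\chi(\eps u_4)-\chi(\eps u_3)\bigr)\,h(u_3,u_4)
\end{equation}
for all $t$ outside a discrete set. This expression stays bounded as $b_{12}\to0$, but its limit depends on $\eps$.

\begin{definition}
Let $b_{12}=0$ and $\eps=\pm1$. Let $R_t=\exp(tJ)$ be the clockwise rotation through the angle $t$. We denote by $\Psi_t^\eps(B)$ the matrix obtained from $B$ by replacing $u_k$ with $R_tu_k$ and adding to $b_{34}$ the number
$$\eps\int_0^t\bigl(\chi(\eps R_su_4)-\chi(\eps R_su_3)\bigr)\,h(R_su_3,R_su_4)\,ds .$$
\end{definition}

\begin{lemma}
\label{limit}
Let $B^{(m)}\to B$, where $b_{12}=0$ and $0<\eps b_{12}^{(m)}<2$. Then $\Phi_t(B^{(m)})\to\Psi^\eps_t(B)$ for every $t$.
\end{lemma}

\begin{proof}
The angles $\theta_m$ tend to $\pi/2$. By~\eqref{ode}, the trajectories $u_k^{(m)}(s)$ are piecewise smooth and satisfy $|\dot u-Ju|\le\eta_m|u|$, where $\eta_m\to0$. By Gronwall's inequality they converge to $R_su_k$, uniformly for $|s|\le|t|$.

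So the right-hand sides of~\eqref{b34} are uniformly bounded on this interval. If $u_3=0$ or $u_4=0$, they tend to zero, because the factor $h$ does. Otherwise, for all but finitely many $s$ in the interval, both vectors $R_su_k$ lie off the axes, and $\chi$ is locally constant near $\eps R_su_k$. In both cases the right-hand sides converge almost everywhere to the derivative of $b_{34}$ along $\Psi^\eps$. The lemma follows by dominated convergence.
\end{proof}

\begin{lemma}
\label{both}
Let $B\in\K_4$. Suppose that $b_{12}=0$, that $b_{13}$ is generic, and that $b_{23}\ne0$. Then $\Psi^\eps_t(B)\in\K_4$ for both signs $\eps$ and all $t\in\R$.
\end{lemma}

\begin{proof}
Apply the flow along the edge $\{1,3\}$. It stays in $\K_4$ by Lemma~\ref{flowK}. The vector attached to the vertex $2$ is $(b_{21},b_{23})=(0,b_{23})\ne0$. By Lemma~\ref{rotation}(a), the entry $b_{12}$ changes sign as the flow passes through $B$. It therefore takes all sufficiently small values of both signs at times close to zero.

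Hence, for either $\eps$, there are matrices $B^{(m)}\in\K_4$ tending to $B$ such that $b_{12}^{(m)}$ is generic and has sign $\eps$. Lemma~\ref{flowK} gives $\Phi_t(B^{(m)})\in\K_4$. Now apply Lemma~\ref{limit} and use that $\K_4$ is closed.
\end{proof}

\begin{prop}
\label{pf}
Let $B\in\K_4$. Suppose that some entry $b_{ij}$ is generic, and that a third vertex is joined with $i$ or $j$. Then $\Pf B=0$.
\end{prop}

\begin{proof}
Label the vertices so that $b_{13}$ is generic and $(b_{21},b_{23})\ne0$. The flow along $\{1,3\}$ stays in $\K_4$ and preserves $b_{13}$ and $|\Pf B|$. By Lemma~\ref{rotation}(a), it takes the vector $(b_{21},b_{23})$ to either coordinate axis. So we may assume that $B$ satisfies the hypotheses of Lemma~\ref{both}.

Suppose that $\Pf B\ne0$. By~\eqref{pfu}, the vectors $u_3,u_4$ are linearly independent. Thus
$$R_su_k=r_k\bigl(\sin(t_k+s),\ \cos(t_k+s)\bigr),\qquad r_3,r_4>0,\quad t_3-t_4\notin\pi\Z .$$
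Put $\sigma(u)=\chi(u)+\chi(-u)$, and define
$$F(t)=\int_0^t\bigl(\sigma(R_su_4)-\sigma(R_su_3)\bigr)\,h(R_su_3,R_su_4)\,ds .$$

We have $\sigma(R_su_k)=1$ if $\sin2(t_k+s)<0$, and $\sigma(R_su_k)=0$ otherwise. Since $t_3-t_4\notin\pi\Z$, the first factor of the integrand is a nonzero constant on some open interval. The second factor equals $r_3r_4\sin(t_3+t_4+2s)$, which has only isolated zeros. Therefore the continuous function $F$ is nonzero on some open interval.

By Lemma~\ref{both}, all the matrices $\Psi_t^+(B)$ lie in $\K_4$, so $r_3\le 2$. Hence for all but countably many $t$ the number $r_3\sin(t_3+t)$ is generic and $\cos(t_3+t)\ne0$. Fix such a $t$ with $F(t)\ne0$. Then $\Psi^+_t(B)$ also satisfies the hypotheses of Lemma~\ref{both}, and consequently
$$B'=\Psi^-_{-t}\bigl(\Psi_t^+(B)\bigr)\in\K_4 .$$

By the definition of $\Psi^\pm$, the matrix $B'$ has $b'_{12}=0$ and the same vectors $u_3,u_4$ as $B$, while
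$$b'_{34}=b_{34}+F(t).$$
The hypotheses of Lemma~\ref{both}, the function $F$ and the choice of $t$ do not involve $b_{34}$. So we can repeat the construction with the same $t$. We obtain matrices in $\K_4$ with entries $b_{34}+mF(t)$ for all $m\ge1$, which is impossible.
\end{proof}

\section{Classification of mutation-bounded matrices}
\label{class}

We first show that generic entries are the only source of infinite bounded classes.

\begin{lemma}
\label{generic}
A connected matrix $B\in\K_n$, $n\ge3$, is mutation-infinite if and only if some matrix in its class has a generic entry.
\end{lemma}

\begin{proof}
Suppose that $b_{12}>0$ is generic. By connectedness $u_k\ne0$ for some $k\ge3$, and the orbit of $u_k$ is infinite by Corollary~\ref{orbit}.

Conversely, suppose that no generic entry occurs. Then every entry in the class is twice the cosine of a rational multiple of $\pi$. In particular, the entries of $B$ generate a number field, and by~\eqref{mut} this field contains all entries in the class. For $m\ge3$ and $a$ coprime to $m$, the degree of $2\cos(2\pi a/m)$ is half the value of Euler's function at $m$, which tends to infinity with $m$. So the field contains only finitely many such numbers, and the class is finite.
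\end{proof}

\begin{lemma}
\label{rank}
Let $B$ be a connected skew-symmetric matrix with generic entry $b_{12}$. Suppose that $B_{\{1,2,k,l\}}\in\K_4$ whenever $k,l\ge3$ are distinct and $k$ is joined with $1$ or $2$. Then $\rk B=2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pf} and~\eqref{pfu}, for distinct $k,l\ge 3$ with $u_k\ne0$ we have
\begin{equation}
\label{schur}
b_{12}b_{kl}=\det(u_k,u_l).
\end{equation}
If $u_l=0$, it follows that $l$ is joined neither with $1$, nor with $2$, nor with any $k$ for which $u_k\ne0$. Since $B$ is connected, there are no such vertices $l$. So~\eqref{schur} holds for all $k,l\ge3$. This says that the Schur complement of the invertible block $B_{\{1,2\}}$ vanishes.
\end{proof}

Combining the results obtained so far, we get the classification.

\begin{theorem}
\label{main}
Let $B$ be a connected real totally sign-skew-symmetric matrix of order $n\ge 3$. Then $B$ is mutation-bounded if and only if it is skew-symmetrizable and one of the following holds:

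$(1)$ $\rk B=2$, and the circular companion of $S(B)$ is positive semidefinite;

$(2)$ $\rk B\ge 4$, and $B$ is mutation-finite.
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorem~\ref{psd}.

Let $B$ be mutation-bounded. It is skew-symmetrizable by Theorem~\ref{symm}, so we may replace it by $S(B)$. Then $B\in\K_n$ by Corollary~\ref{K}, and its rank is even and positive. If the rank is $2$, then (1) holds by Theorem~\ref{psd}.

Suppose that the rank is at least $4$ and the class is infinite. By Lemma~\ref{generic}, the class contains a matrix with generic entry $b_{12}$. This matrix has rank $2$ by Lemma~\ref{rank}. This is a contradiction, since mutations preserve rank.
\end{proof}

\begin{remark}
The skew-symmetric matrices of rank $2$ form a manifold of dimension $2n-3$. Those with sufficiently small entries have positive definite companions, so they are mutation-bounded. By Lemma~\ref{generic}, only countably many connected skew-symmetric matrices of order $n\ge 3$ are mutation-finite. Each class is countable, so in every order $n\ge3$ there are uncountably many infinite bounded classes.
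\end{remark}

\begin{cor}
\label{integer}
Every mutation-finite totally sign-skew-symmetric integer matrix is skew-symmetrizable. Hence the lists of~\cite{FST1,FST2} cover all cluster algebras of finite mutation type in the generality of~\cite{FZ1}.
\end{cor}

\begin{proof}
Apply Theorem~\ref{symm}. The ratios $d_i/d_j$ along edges are rational, so $D$ can be taken to be an integer matrix, as required in~\cite{FST2}.
\end{proof}

\section{Minimal mutation-unbounded matrices}
\label{minimal}

A matrix is \emph{minimal mutation-unbounded} if it is not mutation-bounded, but all its proper principal submatrices are. Skew-symmetrizable integer matrices of this kind have order at most $10$ by~\cite{FST2}. Over the reals there is no such bound.

\begin{example}
\label{minstar}
Let $n\ge3$, and choose $c>0$ with $4/(n-1)<c^2\le4/(n-2)$. By Example~\ref{star}, the star with $n-1$ edges of weight $c$ is minimal mutation-unbounded.
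\end{example}

These stars have rank two. To treat higher rank we need three known results. This is the only place where we rely on the classification of finite classes.

\begin{itemize}
\item[(A)] A connected mutation-finite real skew-symmetric matrix of order at least $7$ has only the weights $1,\sqrt2,2$, and it is the symmetrization of a skew-symmetrizable integer matrix \cite[Theorem~A and Sections~3--4]{FT2}.
\item[(B)] If a connected skew-symmetrizable integer matrix of order at least $3$ is mutation-finite and has no oriented cycles, then its diagram is an orientation of a Dynkin or extended Dynkin diagram~\cite{S}.
\item[(C)] A skew-symmetrizable integer matrix of order at least $10$ is mutation-finite if all its principal $10\times10$ submatrices are \cite[Theorem~8.5]{FST2}.
\end{itemize}

\begin{theorem}
\label{crit}
A connected real skew-symmetrizable matrix of order at least $10$ and rank at least $4$ is mutation-bounded if and only if all its principal $10\times 10$ submatrices are mutation-bounded.
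\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency we may assume that the matrix $B$ is skew-symmetric. All its principal submatrices of order at most $10$ are mutation-bounded.

First we show that every connected submatrix $B_I$ of order $8$ is mutation-finite. Otherwise, by Corollary~\ref{K} and Lemma~\ref{generic}, mutations at vertices of $I$ take $B$ to a matrix $B'$ with a generic entry. We may assume that this entry is $b'_{12}$, with $1,2\in I$. Let $k,l\ge3$ be distinct, with $k$ joined with $1$ or $2$ in $B'$, and put $L=I\cup\{k,l\}$. The matrix $B'_L$ is mutation-equivalent to $B_L$, so it is mutation-bounded. It is connected, except that $l$ may be isolated. By Corollary~\ref{K} it belongs to $\K_{|L|}$. Lemma~\ref{rank} now gives $\rk B=\rk B'=2$, a contradiction.

Every edge of $B$, and every chordless cycle of length at most $8$, lies in a connected submatrix of order $8$. By (A), all weights of $B$ are $1$, $\sqrt2$ or $2$. In the symmetrization of an integer matrix, the product of the weights along any cycle is an integer. So every chordless cycle of length at most $8$ has an even number of edges of weight $\sqrt2$.

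A longer chordless cycle has no edge of weight $\sqrt2$. Indeed, such an edge would be the middle edge of an induced path with $8$ vertices. This path is mutation-finite by the first step, but it is neither a Dynkin nor an extended Dynkin diagram. This contradicts (A) and (B).

Splitting cycles along chords, we see that every cycle has an even number of edges of weight $\sqrt2$. So we can choose $d_i\in\{1,2\}$ in such a way that an edge $\{i,j\}$ has weight $\sqrt2$ exactly when $d_i\ne d_j$. Then $D^{1/2}BD^{-1/2}$ is a skew-symmetrizable integer matrix with symmetrization $B$. Its principal $10\times10$ submatrices are integer and mutation-bounded, hence mutation-finite. By (C), the matrix itself is mutation-finite, and therefore so is $B$.
\end{proof}

\end{document}
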